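\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\CF}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}

\title[Boolean solutions of quadratic systems]{Boolean solutions of quadratic systems and homometric sets in arbitrary finite groups}
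\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider systems of quadratic equations
$$\Phi(y)=\Phi(\xi),\qquad y\in\{-1,1\}^n,$$
where $\Phi$ is a deterministic quadratic map and $\xi$ is a random sign vector. Under three conditions on the Jacobian of $\Phi$, we show that with exponentially high probability every solution, even an approximate one, is close to the image of $\xi$ under a signed permutation that nearly preserves $\Phi$. No genericity of $\Phi$ is assumed. The result applies to recovery from the second moment of a compact group action, in every orthonormal basis. We also prove that in every finite group, abelian or not, almost every subset is determined by its multiset of differences up to the trivial symmetries. The proofs rest on a random walk which alternates between adding noise and passing to another solution. If unexpected solutions existed, the endpoint of this walk would carry more than $n$ bits of information.
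\end{abstract}
\maketitle

\section{Introduction and main results}

The question of whether a discrete structure is determined by quadratic data goes back to the work of Patterson \cite{Pat} on X-ray crystallography. It reappears in electron microscopy \cite{Kam}, in the reconstruction of sets from distances \cite{LSS}, and in bit retrieval \cite{Els}. In its Boolean form, one is given a quadratic map $\Phi:\R^n\to\R^m$ and the value $\Phi(x)$ at an unknown point $x$ of the cube $\Omega=\{-1,1\}^n$. Here are three basic examples.

\begin{enumerate}
\item[(E1)] Homometric sets. For a subset $A$ of a finite group $G$, the data is
$$r_A(g)=\#\{(a,b)\in A^2:\ a^{-1}b=g\},\qquad g\in G.$$
Two sets with the same data are called \emph{homometric}. For $G=\Z/n\Z$ this is the beltway problem.
\item[(E2)] Second moments. Suppose that a compact group acts on $\R^n\cong\bigoplus_\ell\R^{d_\ell\times m_\ell}$, where the $\ell$th summand consists of $m_\ell$ copies of an absolutely irreducible representation of dimension $d_\ell$. The second moment of a random point on the orbit of $x=(X_\ell)$ is equivalent to the list of Gram matrices $X_\ell^TX_\ell$.
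\item[(E3)] Matrix factorization. The unknown is a pair of square sign matrices, and the data is their product.
\end{enumerate}

Uniqueness can fail in the worst case, so it is natural to ask what happens for a typical $x$. The results closest to this question are the following.

\begin{itemize}
\item Rosenblatt--Seymour \cite{RS} and Rosenblatt \cite{Ros} described homometric pairs algebraically. Elser \cite{Els} estimated numerically the probability of non-uniqueness for binary sequences of small prime length. Bendory--Edidin \cite{BE1} formulated uniqueness conjectures for the periodic problem; see also \cite{BEG}.
\item Sparse sets and sparse signals were treated by Jaganathan--Hassibi \cite{JH} and Ghosh--Rigollet \cite{GR}.
\item For subsets of an interval of $\Z$ one can use unique factorization of polynomials. In his proof of the Odlyzko--Poonen conjecture, Kogler \cite{Kog} showed that the twin factorizations responsible for homometry are rare.
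\item For (E2), Bendory--Edidin \cite{BE2} and Bendory--Dym--Edidin--Suresh \cite{BDES} proved uniqueness for signals that are sparse, or lie in a small semi-algebraic set, with respect to a \emph{generic} basis.
\end{itemize}

A statement about generic bases gives no information about any particular basis. In this paper we prove uniqueness for individual maps $\Phi$, under conditions that can be checked.

Write $\Phi(x)=\frac12B(x,x)$ with $B$ symmetric and bilinear. Let $J_x=B(x,\cdot)$ be the Jacobian, so that
\begin{equation}\label{eq:taylor}
\Phi(x+v)=\Phi(x)+J_xv+\Phi(v),\qquad J_xv=J_vx.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis, and let $\xi$ be uniform on $\Omega$. We put
$$B_a=J_{e_a},\qquad \Gamma=\E J_\xi^TJ_\xi=\sum_aB_a^TB_a.$$
We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\HS$ for the Euclidean, operator and Hilbert--Schmidt norms, and $\dist$ for the Hamming distance.

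\begin{definition}[Admissible maps]\label{def:adm}
The map $\Phi$ is $(K,\beta)$-admissible if
\begin{enumerate}
\item[(a)] $\Gamma\succeq K^{-1}I$;
\item[(b)] $\E\|J_\xi\|^{\log n}\le K^{\log n}$;
\item[(c)] $\|B_a\|\le\beta/\log n$ for every $a$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) say that $\Phi$ depends on every direction and has a bounded Jacobian at typical points. With this normalization the variance of $\Phi(\xi)$ has order $n$. Condition (c) excludes local systems such as $(x_1x_2,x_3x_4,\dots)$, which have exponentially many solutions.

A signed permutation matrix $\Pi$ is an \emph{$\eta$-symmetry} of $\Phi$ if
$$\E|\Phi(\Pi\xi)-\Phi(\xi)|^2\le\eta n.$$
Two points $x,y\in\Omega$ are \emph{$\eta$-equivalent} if $\dist(y,\Pi x)\le\eta n$ for some $\eta$-symmetry $\Pi$. This relation is symmetric in $x$ and $y$. Symmetries clearly produce approximate solutions. Our main result says that there are no others.

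\begin{theorem}\label{thm:main}
For all $K\ge1$ and $\eta>0$ there is $c>0$ such that the following holds. Let $n\ge1/c$ and let $\Phi:\R^n\to\R^m$ be $(K,c)$-admissible. With probability at least $1-e^{-cn}$, the set
$$\{y\in\Omega:\ |\Phi(y)-\Phi(\xi)|^2\le cn\}$$
has at most $e^{\eta n}$ elements, and each of them is $\eta$-equivalent to $\xi$.
\end{theorem}

As a first application, consider (E2). The Gram matrices are invariant under the group $\CO=\prod_\ell O(d_\ell)$, acting by left multiplication.

\begin{corollary}\label{cor:gram}
For all $\Lambda\ge1$ and $\eta>0$ there is $c>0$ such that the following holds for $n\ge1/c$. Identify $\R^n$ with $\bigoplus_\ell\R^{d_\ell\times m_\ell}$ by an arbitrary linear isometry, where $d_\ell\le\Lambda m_\ell$ and $m_\ell\ge c^{-1}\log^2n$. Write $\xi=(X_\ell)$. With probability at least $1-e^{-cn}$, every $y=(Y_\ell)\in\Omega$ with
$$\sum_\ell m_\ell^{-1}\|Y_\ell^TY_\ell-X_\ell^TX_\ell\|_\HS^2\le cn$$
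satisfies $\dist(y,\Pi\xi)\le\eta n$ for a signed permutation $\Pi$ such that $\min_{U\in\CO}\|\Pi-U\|_\HS^2\le\eta n$.
\end{corollary}

For instance, the corollary covers the action of $SO(3)$ on spherical harmonics of degree at most $L$ on $\Theta(L)$ radial shells, in every orthonormal basis.

For (E1) we obtain exact uniqueness. Call a permutation $\pi$ of $G$ an \emph{isometry} if
\begin{equation}\label{eq:iso}
\pi(a)^{-1}\pi(b)\in\{a^{-1}b,\ b^{-1}a\}
\end{equation}
for all $a,b\in G$. Then $\pi(A)$ is homometric to $A$. If $|A|=|G|/2$, so is $G\setminus A$.

\begin{theorem}\label{thm:groups}
Let $G$ be any group of order $n$, and let $A$ be a uniformly random subset of $G$.
\begin{enumerate}
\item[(a)] With probability at least $1-Ce^{-c\sqrt n}$, every set homometric to $A$ is the image under an isometry of $A$ or, in case $|A|=n/2$, of $G\setminus A$. Here $C,c>0$ are absolute constants.
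\item[(b)] For every $\eta>0$ there is $c>0$ such that, if $n\ge 1/c$, then with probability at least $1-e^{-cn}$ every set $A'$ with $\sum_g(r_{A'}(g)-r_A(g))^2\le cn^2$ differs in at most $\eta n$ elements from an isometric image of $A$ or of $G\setminus A$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
By Byrne--Donner--Sibley \cite{BDS}, all isometries are left translations unless $G$ is abelian or generalized dicyclic. For abelian $G$ they are the maps $a\mapsto s\pm a$. The exponent in (a) is sharp up to a logarithm: we show in Section \ref{sec:groups} that for some cyclic groups the failure probability is at least $\exp(-C\sqrt n\log n)$. Our proofs do not give explicit constants or an efficient algorithm.
\end{remark}

\section{The method of proof and rigidity of couplings}

To place (E1) in our framework, index the coordinates by $G$ and put
$$\Phi_G(x)(g)=\frac1{2\sqrt n}\sum_{h\in G}x(h)x(hg).$$
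If $x=2\one_A-1$, then
\begin{equation}\label{eq:sets}
2\sqrt n\,\Phi_G(x)(g)=4r_A(g)-4|A|+n,\qquad |A|=r_A(1).
\end{equation}
The map $\Phi_G$ need not be admissible, since $\|J_\xi\|$ has order $\sqrt{\log n}$ for cyclic $G$. We therefore treat two settings in parallel. In each we have a sequence of maps along which $n\to\infty$, and we pass to subsequences freely.
\begin{itemize}
\item \emph{Setting A:} $\Phi$ is $(K_0,o(1))$-admissible for a fixed $K_0$.
\item \emph{Setting B:} $\Phi=\Phi_G$ for a group $G$ of order $n$.
\end{itemize}

A random vector is said to be $o(\sqrt n)$ if its norm divided by $\sqrt n$ tends to $0$ in probability. A random $X\in\Omega$ is \emph{nearly uniform} if its entropy is $H(X)=n\log2-o(n)$. A \emph{collision} is a pair $(X,Y)$ of nearly uniform vectors, coupled in any way, such that $\Phi(X)-\Phi(Y)=o(\sqrt n)$.

We shall find a constant $K\ge1$ and sets $\Omega_0\subset\Omega$ with $\P(\xi\in\Omega_0)\to1$ for which the following conditions hold.

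\begin{enumerate}
\item[(C1)] \emph{Moments:} We have $\max_a\|B_a\|=o(1)$ and
$$K^{-1}I\preceq\Gamma\preceq KI,\qquad \E J_\xi J_\xi^T\preceq KI,\qquad \E\|J_\xi^TJ_\xi\|_\HS^2\le Kn.$$
For $x\in\Omega_0$, the columns of $J_x$ have norm at most $K$.

\item[(C2)] \emph{Continuity:} If $(X,Y)$ is a collision and $\xi,\xi'$ are uniform vectors with $X-\xi=o(\sqrt n)$ and $Y-\xi'=o(\sqrt n)$, then $(\xi,\xi')$ is a collision.

\item[(C3)] \emph{Test vectors:} For every $\kappa>0$ there are $\kappa'>0$ and, for large $n$, a set $\Omega_\kappa\subset\Omega_0$ of probability at least $1-\kappa$ with the following property. Let $k$ be fixed and sufficiently large. To all $x_0,\dots,x_{k-1}\in\Omega$ one can assign $m\times n$ matrices $W_i$, depending only on $x_0,\dots,x_i$, and sets $\CN_i\subset\Omega$, depending only on $x_0,\dots,x_{i-1}$, such that:
\begin{enumerate}
\item[(i)] $\|W_i\|=O_k(1)$ and $|\CN_i|\le e^{o(n)}$, uniformly;
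\item[(ii)] every column $w$ of every $W_i$ has $|w|\le1$ and $|J_x^Tw|\le K$ for all $x\in\Omega_0$;
\item[(iii)] every such column has $\sum_{w'}(|\ip w{w'}|-1/k)_+^2\le1$, where $w'$ runs over all $kn$ columns;
\item[(iv)] if $x_i\in\Omega_\kappa$, then $\tr(W_i^TJ_{x_i})\ge\kappa'n$ or $\dist(x_i,\CN_i)\le\kappa n$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lm:conditions}
Conditions (C1)--(C3) hold in Settings A and B.
\end{lemma}

From these conditions we derive the following description of collisions.

\begin{theorem}\label{thm:coupling}
Assume (C1)--(C3), and let $(X,Y)$ be a collision. Then
\begin{enumerate}
\item[(a)] $H(Y\mid X)=o(n)$;
\item[(b)] for every $\eta>0$, the vectors $X$ and $Y$ are $\eta$-equivalent with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $K$ and $\eta$. Letting $c\to0$, we obtain a sequence in Setting A and sets $\mathcal B\subset\Omega$ of probability $e^{-o(n)}$ for which one of two alternatives holds. Either every $x\in\mathcal B$ has more than $e^{\eta n}$ solutions $y$ of $|\Phi(y)-\Phi(x)|^2\le cn$, or every $x\in\mathcal B$ has a solution that is not $\eta$-equivalent to $x$. Let $X$ be uniform on $\mathcal B$. Let $Y$ be a uniformly random solution in the first case, and a non-equivalent solution in the second.

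Let $X'$ be a conditionally independent copy of $X$ given $Y$. Then $(X',X)$ is a collision, so $H(X\mid Y)\le H(X\mid X')=o(n)$ by Theorem \ref{thm:coupling}(a). Hence $H(Y)\ge H(X)-o(n)$, and $(X,Y)$ is a collision too. This contradicts part (a) of Theorem \ref{thm:coupling} in the first case and part (b) in the second.
\end{proof}

The same argument in Setting B gives the following.

\begin{theorem}\label{thm:main:G}
The conclusion of Theorem \ref{thm:main} holds for $\Phi=\Phi_G$, for every group $G$ of order $n\ge1/c$, with $c$ depending only on $\eta$.
\end{theorem}

\section{Proof ideas and our contributions}

When the coefficients of $\Phi$ are random, uniqueness follows from a union bound over $y$. For a fixed $\Phi$ this is hopeless, since there are $2^n$ candidates $y$ and only $n$ random bits. Our argument has three parts.

First, suppose that an unexpected solution $y$ depends continuously on $x$, in the sense that small changes of $x$ can be matched by small changes of $y$. Differences of a quadratic map are affine. So a bounded number of such changes express $x$ as an affine function of $y$, drawn from a short list. An affine map that nearly preserves the cube is close to a signed permutation. Thus an unexpected solution must be very sensitive to noise.

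Second, we show that this sensitivity is impossible, which is the main new step. Consider a walk that repeatedly flips a $\delta$-fraction of the coordinates and then jumps to another solution. The jumps do not change $\Phi$, but they keep renewing its Jacobian. Consequently, to an observer who knows the past, the flips made later look like Gaussian noise. If that noise has variance $t$, the endpoint of the walk reveals about $1/t$ bits about each flip made now. Since $\int_0dt/t$ diverges, the endpoint carries more than $n$ bits. The detection of flips by thresholding resembles the successive decoding of sparse superposition codes \cite{JB}.

Finally, for groups we pass from approximate to exact uniqueness. This requires a stable form of the classification of isometries in \cite{BDS}. It also requires a small-ball estimate, combined with a count of the structured vectors for which that estimate is weak.

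\textbf{Organization.} Lemma \ref{lm:conditions} is proved in Sections \ref{sec:moments} and \ref{sec:tests}, and Theorem \ref{thm:coupling} in Section \ref{sec:coupling}. Sections \ref{sec:gram} and \ref{sec:groups} contain the proofs of Corollary \ref{cor:gram} and Theorem \ref{thm:groups}.

\textbf{Notations.} Logarithms are natural, and $I(\cdot\,;\cdot)$ is mutual information. We shall use two identities that follow by expanding $\Phi$ in coordinates:
\begin{equation}\label{eq:identities}
\|J_v\|_\HS^2=\ip v{\Gamma v},\qquad
\E|\Phi(\Pi\xi)-\Phi(\xi)|^2=\sum_{a<b}|B(\Pi e_a,\Pi e_b)-B(e_a,e_b)|^2.
\end{equation}

In Setting B we identify $\R^G$ with the group algebra, with involution $u^*(g)=u(g^{-1})$ and trace $\tau(u)=u(1)$. Put $\|u\|_p=\tau((u^*u)^{p/2})^{1/p}$. Then $\|u\|_2=|u|$, while $\|u\|_\infty$ is the norm of multiplication by $u$ and is dual to $\|u\|_1$. H\"older's inequality gives
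\begin{equation}\label{eq:holder}
\|u\|_2\le\|u\|_1^{1/3}\|u\|_4^{2/3}.
\end{equation}
We write $\bar x=x/\sqrt n$ and $\Sym u=(u+u^*)/2$.

We also use four standard facts.
\begin{enumerate}
\item[(F1)] (Marton \cite{Mar}.) A law on $S^n$, with $S$ finite, whose relative entropy with respect to a product measure is $D$ can be coupled with that measure so that the expected Hamming distance is at most $\sqrt{nD/2}$.
\item[(F2)] (Freedman \cite{Fre}.) If a martingale started at $0$ has increments bounded by $b$ and conditional variances with sum at most $v$, then its final value $M$ satisfies $\P(|M|\ge s)\le2\exp(-s^2/(2v+2bs))$.
\item[(F3)] (Tropp \cite{Tro}.) Let $S$ be a sum of independent positive semidefinite $n\times n$ matrices of norm at most $b$. If $\E S\succeq\mu I$, then $S\succeq\frac\mu2I$ with probability at least $1-ne^{-\mu/(8b)}$.
\item[(F4)] (Maurey, see \cite{Pis}.) The convex hull of $M$ vectors of norm at most $R$ in a Euclidean space has an $\ep$-net of size at most $M^{\lceil R^2/\ep^2\rceil}$.
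\end{enumerate}

\section{Partial proof of Lemma \ref{lm:conditions}: Moments and continuity}\label{sec:moments}

In this section we verify (C1) and (C2).

\subsection{Setting A}
Take $K=(eK_0)^4$ and $\Omega_0=\{x\in\Omega:\|J_x\|\le K\}$. By Markov's inequality $\P(\xi\notin\Omega_0)\le1/n$. Condition (C1) follows from Definition \ref{def:adm}, because $\E\|J_\xi\|^4\le K_0^4$.

For (C2), let $v=X-\xi$ and $v'=Y-\xi'$. With probability $1-o(1)$ these vectors have $o(n)$ nonzero entries and $\xi,\xi'\in\Omega_0$. Then \eqref{eq:taylor} gives
$$\Phi(\xi)-\Phi(\xi')=w+o(\sqrt n),\qquad w=\Phi(v')-\Phi(v),$$
where $w$ belongs to a deterministic set of size $e^{o(n)}$.

Since $\Phi(x)-\Phi(y)=\frac12(J_x+J_y)(x-y)$, the map $\Phi$ is $K$-Lipschitz on $\Omega_0$. For each nonzero $w$ in our set, extend $\ip{\Phi(\cdot)}{w/|w|}$ from $\Omega_0$ to a $K$-Lipschitz function $f_w$ on $\Omega$. By (F1), conditioning on an event of probability $p$ moves the mean of $f_w(\xi)$ by at most $2K(\frac n2\log\frac1p)^{1/4}$. Therefore
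$$\P\big(|f_w(\xi)-\E f_w(\xi)|\ge\ep\sqrt n\big)\le2\exp(-\ep^4n/(8K^4)).$$
A union bound shows that $\max_w|f_w(\xi)-f_w(\xi')|=o(\sqrt n)$. Hence $w=o(\sqrt n)$, as required.

\subsection{Setting B}
Take $K=4$ and $\Omega_0=\Omega$. Here $\Phi(x)=x^*x/(2\sqrt n)$, so
\begin{equation}\label{eq:JG}
J_xv=\Sym(\bar x^*v),\qquad J_x^Tw=\bar x\,\Sym w.
\end{equation}
Thus $\|B_a\|\le n^{-1/2}$, the columns of $J_x$ have norm at most $1$ for $x\in\Omega$, and $\E|J_\xi^Tw|^2=|\Sym w|^2\le|w|^2$. Counting pairings gives
\begin{equation}\label{eq:pairings}
\E\|\bar\xi\|_4^4\le3,\qquad\E\|\bar\xi\|_8^8\le105.
\end{equation}
In particular $\E\|J_\xi^TJ_\xi\|_\HS^2\le n\,\E\|\bar\xi\|_4^4\le3n$. Next,
$$\ip v{\Gamma v}=\frac1n\sum_{a\in G}|\Sym(a^{-1}v)|^2=\frac{|v|^2}2+\frac1{2n}\sum_{g,h}v(g)v(h)\,\#\{a:(ah^{-1})^2=gh^{-1}\}.$$
So $\Gamma$ is multiplication by the central element $\frac12(1+\frac1n\sum_aa^2)$. On an irreducible representation of dimension $d$ with Frobenius--Schur indicator $\nu\in\{0,\pm1\}$, this element acts as $\frac12(1+\nu/d)$. Since $\nu=-1$ forces $d\ge2$, we get
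\begin{equation}\label{eq:GammaG}
\tfrac14I\preceq\Gamma\preceq I.
\end{equation}
This proves (C1).

For (C2), note that $\|\bar x^*\bar x-\bar y^*\bar y\|_1\le2|\bar x-\bar y|$ for $x,y\in\Omega$. Hence $\Delta=\bar\xi^*\bar\xi-\bar\xi'^*\bar\xi'$ satisfies $\|\Delta\|_1\to0$ in probability. By \eqref{eq:pairings}, $\|\Delta\|_4$ is bounded in probability. Now \eqref{eq:holder} gives $|\Delta|\to0$ in probability, which is (C2).

\section{Final piece of proof of Lemma \ref{lm:conditions}: Test vectors}\label{sec:tests}

In this section we verify (C3). We construct the $W_i$ in order. Suppose that $W_0,\dots,W_{i-1}$ are given, call their columns \emph{old}, and write $x=x_i$.

\subsection{Setting A}
Let $\Omega_\kappa=\Omega_0$, $\kappa'=\kappa/(8K^2)$ and $\theta=1/k$. If $x\notin\Omega_0$, put $W_i=0$. Otherwise we use a greedy procedure in the manner of Frieze--Kannan \cite{FK}. We maintain a matrix $V$, initially $0$, and denote the columns of $J_x-V$ by $r_a$.

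Call an index $a$ \emph{active} if $|\ip{r_a}u|>\theta$ for some $u$ that is an old column or a column of the current $V$. If at most $\theta n$ indices are active, stop. Otherwise, simultaneously for all active $a$, choose such a $u$ and add $\pm\theta u/(4K^2)$ to the $a$th column of $V$, with the sign of $\ip{r_a}u$.

Inductively $|r_a|\le K$ and $|u|\le2K$, so each update decreases $|r_a|^2$ by at least $\theta^2/(4K^2)$. The procedure therefore stops after at most $4K^4/\theta^3$ rounds. In one round, a given $u$ is chosen by at most $4K^2\|J_x-V\|^2/\theta^2$ indices. Induction on the rounds and on $i$ now gives $\|V\|=O_k(1)$. Moreover, each column of $V$ is a sum of $O_k(1)$ old columns, with coefficients from a set of size $O_k(1)$. So the columns of $V$ lie in a set $\mathcal V$ of size $n^{O_k(1)}$ that depends only on $x_0,\dots,x_{i-1}$.

When the procedure stops, let the $a$th column of $W_i$ be $0$ if $a$ is active, and $r_a/K$ otherwise. Property (ii) and the bound on $\|W_i\|$ are clear. The new columns have inner product at most $\theta$ in absolute value with the old ones. For inactive $a$ we have
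$$|\ip{r_a}{r_b}-\ip{r_a}{J_xe_b}|\le\theta,\qquad\sum_b\ip{r_a}{J_xe_b}^2\le K^4.$$
This gives (iii). Taking $b=a$, we also get
$$K\tr(W_i^TJ_x)\ge\|J_x-V\|_\HS^2-2K^2\theta n.$$

Suppose that $\tr(W_i^TJ_x)<\kappa'n$. For large $k$ it follows that $\sum_a|B_ax-Ve_a|^2\le2K\kappa'n$. Let $T$ be a list of
$$N=\big\lceil16Kn\log n\,\max_a\|B_a\|^2\big\rceil=o(n/\log n)$$
independent uniform indices. By (F3) and Markov's inequality, with positive probability
$$\sum_{a\in T}B_a^TB_a\succeq\frac N{2Kn}I,\qquad\sum_{a\in T}|B_ax-Ve_a|^2\le4K\kappa'N.$$
Fix such a $T$, and label $x$ by $T$ and the vectors $Ve_a\in\mathcal V$, $a\in T$. There are $n^{O_k(N)}=e^{o(n)}$ labels. If $x$ and $x'$ have the same label, then $\frac N{2Kn}|x-x'|^2\le16K\kappa'N$, that is, $\dist(x,x')\le\kappa n$. We obtain (iv) by letting $\CN_i$ contain one point for each label that occurs.

\subsection{Setting B}
Choose $M$ with $3/M^4\le\kappa$, and let $\Omega_\kappa=\{x:\|\bar x\|_4\le M\}$. This set has probability at least $1-\kappa$ by \eqref{eq:pairings}. All columns that we construct will be symmetric elements of the group algebra.

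Let $\mathcal K$ be the convex hull of $0$ and the elements $\pm k\,aw'$, where $a\in G$ and $w'$ is an old column. By duality there is $\omega$ with $\|\omega\|_\infty\le1$ such that
\begin{equation}\label{eq:dual}
\ip\omega{\Gamma\bar x}-\max_{u\in\mathcal K}\ip\omega u=\min_{u\in\mathcal K}\|\Gamma\bar x-u\|_1.
\end{equation}
Put $W_i=J_{\sqrt n\,\omega}$. By \eqref{eq:JG} we have $\|W_i\|\le1$, and the columns $w_a=\Sym(\omega^*a)$ satisfy $\|w_a\|_\infty\le1$. Hence $|J_y^Tw_a|\le1$ for all $y\in\Omega$, which is (ii).

By \eqref{eq:dual}, $\max_{u\in\mathcal K}\ip\omega u\le\ip\omega{\Gamma\bar x}\le1$. So $|\ip{w_a}{w'}|=|\ip\omega{aw'}|\le1/k$ for every old column $w'$. Together with $\|W_i\|\le1$, this gives (iii).

Finally, $\tr(W_i^TJ_x)=n\ip\omega{\Gamma\bar x}$. If this is less than $\kappa'n$, then by \eqref{eq:dual} and (F4) the element $\Gamma\bar x$ is within $\|\cdot\|_1$-distance $2\kappa'$ of one of $n^{O_k(1)}$ points, which depend only on $\mathcal K$. If $x,x'\in\Omega_\kappa$ are assigned the same point, then \eqref{eq:holder} and \eqref{eq:GammaG} give
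$$|\bar x-\bar x'|\le4(4\kappa')^{1/3}(2M)^{2/3}.$$
For $\kappa'$ small in terms of $\kappa$, this implies $\dist(x,x')\le\kappa n$. We choose $\CN_i$ as before. The proof of Lemma \ref{lm:conditions} is complete.

\section{Proof of Theorem \ref{thm:coupling}}\label{sec:coupling}

The proof has five steps.
\begin{enumerate}
\item Step 1: We define the walk and state the key lemma, according to which some jump lands near a short list known in advance.
\item Step 2: If the lemma fails, the flips can be detected from the endpoint of the walk.
\item Step 3: The detected flips carry too much information. This proves the lemma and part (a).
\item Step 4: A collision that satisfies an affine relation comes from a symmetry.
\item Step 5: The short list produces an affine relation. This proves part (b).
\end{enumerate}

\subsection{Step 1: The walk}
By (F1) we can couple a given collision $(X,Y)$ with uniform vectors $\xi,\xi'$ so that
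\begin{equation}\label{eq:regularize}
\E\dist(X,\xi)+\E\dist(Y,\xi')=o(n).
\end{equation}
By (C2), $(\xi,\xi')$ is a collision. Let $Q$ be the conditional law of $\xi'$ given $\xi$.

Fix $k\ge4$, and put $\delta=1/k$ and $\lambda=1-2\delta$. Let $x_0$ be uniform. Given $x_i$, obtain $x_i'$ by flipping each coordinate independently with probability $\delta$, and then draw $x_{i+1}$ from $Q(\cdot\mid x_i')$. Each pair $(x_i',x_{i+1})$ has the law of $(\xi,\xi')$. Let $\CF_i$ be generated by $x_0,x_0',\dots,x_{i-1}',x_i$. Given $\kappa$, let $W_i$ and $\CN_i$ be provided by (C3).

\begin{lemma}\label{lm:list}
Let $0<\kappa<1/4$ and let $k$ be sufficiently large in terms of $\kappa$. For all large $n$ there is $1\le i<k$ such that
$$\P(\dist(x_i,\CN_i)\le\kappa n)\ge1-2\kappa.$$
\end{lemma}

Suppose that this fails along a subsequence. Then by (C3)(iv),
\begin{equation}\label{eq:signal}
\P\big(x_i\in\Omega_0,\ \tr(W_i^TJ_{x_i})\ge\kappa'n\big)\ge\kappa\qquad(1\le i<k).
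\end{equation}
In Steps 2 and 3, the constants $C,c_1,c_2,t_0$ depend on $K,\kappa,\kappa'$ but not on $k$. The notation $o(\cdot)$ refers to $n\to\infty$ with $k$ fixed.

\subsection{Step 2: Detecting the flips}
Write $x_j'=\lambda x_j+\zeta_j$. Given $\CF_j$, the coordinates $\zeta_j(a)$ are independent and bounded by $2$, with mean $0$ and variance $1-\lambda^2\le4\delta$. If $a$ is flipped, then $|\zeta_j(a)|\ge1$. Put $\Psi=\Phi-\E\Phi(\xi)$. By \eqref{eq:taylor},
\begin{equation}\label{eq:step}
\Psi(x_{j+1})=\lambda^2\Psi(x_j)+\lambda J_{x_j}\zeta_j+\rho_j+o(\sqrt n),\qquad\rho_j=\sum_{a<b}\zeta_j(a)\zeta_j(b)B(e_a,e_b).
\end{equation}
The error consists of $\Phi(x_{j+1})-\Phi(x_j')$ and of the centered diagonal part of $\Phi(\zeta_j)$. The latter has second moment $O(\sum_a|B_ae_a|^2)=o(n)$. Given $\CF_j$, the vector $\rho_j$ has mean $0$, and (C1) gives $\E[\ip w{\rho_j}^2\mid\CF_j]\le8K\delta^2$ whenever $|w|\le1$.

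Let $t_i=(k-i)\delta$, and consider the statistic
$$S_i=W_i^T\big(\lambda^{-2(k-i)}\Psi(x_k)-\Psi(x_i)\big)\in\R^n.$$
It is determined by $\CF_i$ and $x_k$. For $j\ge i$ put $T_{ij}=W_i^TJ_{x_j}\one_{\{x_j\in\Omega_0\}}$. This matrix is $\CF_j$-measurable, and its rows have norm at most $K$ by (C3)(ii). Summing \eqref{eq:step}, we get
\begin{equation}\label{eq:S}
S_i(a)=\sum_{j=i}^{k-1}\sum_b\lambda^{-2(j-i)-1}T_{ij}(a,b)\zeta_j(b)+R_i(a)+E_i(a).
\end{equation}
Here $R_i$ comes from the $\rho_j$. Since $\lambda^{-2k}\le256$, it satisfies $\E R_i(a)^2\le C\delta t_i$. By (C3)(i) we have $E_i=o(\sqrt n)$.

Let $s=\kappa'/8$. Let $F_{i,a}$ be the indicator that $x_i'(a)\ne x_i(a)$, and let $D_{i,a}$ be the indicator that $|S_i(a)|\ge s$.

We first show that a flip is detected with probability bounded below. On the event in \eqref{eq:signal}, at least $\kappa'n/(2K)$ indices $a$ have $T_{ii}(a,a)\ge4s$. If such an $a$ is flipped, the term $(j,b)=(i,a)$ of \eqref{eq:S} has absolute value at least $4s$. Given $\CF_i$ and $\zeta_i(a)$, the other terms of the double sum are martingale differences of total variance at most $Ct_i$. If $t_0\in(0,1)$ is small and $t_i\le t_0$, their sum is less than $s$ in absolute value with conditional probability at least $1/2$. Applying Chebyshev's inequality to $R_i(a)$ and decreasing $t_0$ if necessary, we obtain
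\begin{equation}\label{eq:hit}
\frac1n\sum_a\P(F_{i,a}=D_{i,a}=1)\ge\frac{\kappa\kappa'}{4K}\delta-C\delta t_i-o(1)\ge c_1\delta\qquad(t_i\le t_0).
\end{equation}

Next we show that detections are rare. Fix $t_*\in(0,t_0)$, independent of $k$, and assume that $k\ge2K^2/t_*^2$. Let $|u|\le K$, and suppose that $N$ of the $kn$ columns $w$ satisfy $|\ip wu|>t_*$. By (C3)(iii) and the Cauchy--Schwarz inequality, with sums over these columns,
$$N^2t_*^2\le K^2\sum_{w,w'}|\ip w{w'}|\le K^2\big(N^2/k+N^{3/2}\big).$$
Hence $N\le4K^4/t_*^4$. Applying this to the columns $u$ of $J_{x_j}$, we find that for every $j$
\begin{equation}\label{eq:large}
\sum_{i\le j}\sum_{a,b}T_{ij}(a,b)^2\,\one_{\{|T_{ij}(a,b)|>t_*\}}\le Ct_*^{-4}n.
\end{equation}

Let $t_*\le t_i\le t_0$. Split the double sum in \eqref{eq:S} according to whether $|T_{ij}(a,b)|\le t_*$. Both parts are sums of martingale differences. The first has increments at most $Ct_*$ and total conditional variance at most $Ct_i$, so (F2) applies to it. To the second part and to $R_i(a)$ we apply Chebyshev's inequality. Using \eqref{eq:large} and $k\delta=1$, we get numbers $\ell_i\ge0$ with
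\begin{equation}\label{eq:alarm}
\frac1n\sum_a\P(D_{i,a}=1)\le2e^{-c_2/t_i}+\ell_i+o(1),\qquad\sum_i\ell_i\le Ct_*^{-4}.
\end{equation}

\subsection{Step 3: Too much information}
Given $\CF_i$, the variables $F_{i,a}$ are independent, they determine $x_i'$, and each $D_{i,a}$ is a function of $x_k$. Therefore
$$H(x_k\mid\CF_i)-H(x_k\mid\CF_{i+1})\ge I(x_i';x_k\mid\CF_i)\ge\sum_aI(F_{i,a};D_{i,a}\mid\CF_i).$$
For $h>0$, apply the variational formula for relative entropy to the test function $hF_{i,a}D_{i,a}$. Since $\log(1+z)\le z$, it gives
$$I(F_{i,a};D_{i,a}\mid\CF_i)\ge h\,\P(F_{i,a}=D_{i,a}=1)-e^h\delta\,\P(D_{i,a}=1).$$
Take $h=c_2/t_i$ and sum over all $i$ with $t_*\le t_i\le t_0$. As $H(x_k)\le n\log2$, the bounds \eqref{eq:hit} and \eqref{eq:alarm} yield
$$\log2\ge c_1c_2\sum_{t_*\le t_i\le t_0}\frac\delta{t_i}-2-C\delta\,e^{c_2/t_*}t_*^{-4}-o(1).$$
Choose $t_*$ so that $c_1c_2\log(t_0/t_*)=4$. As $k\to\infty$, the sum tends to $\log(t_0/t_*)$ and the third term tends to $0$. So for large $k$ we have a contradiction. This proves Lemma \ref{lm:list}.

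Part (a) follows. Let $i$ be as in the lemma. By the Markov property,
$$H(\xi'\mid\xi)=H(x_i\mid\CF_{i-1},x_{i-1}')\le o(n)+\log\sum_{j\le\kappa n}\binom nj+2\kappa n\log2.$$
Since $\kappa$ is arbitrary, $H(\xi'\mid\xi)=o(n)$. By \eqref{eq:regularize},
$$H(Y\mid X)\le H(\xi\mid X)+H(\xi'\mid\xi)+H(Y\mid\xi')=o(n).$$

\subsection{Step 4: Affine relations come from symmetries}

\begin{lemma}\label{lm:affine}
Let $(X,Y)$ be a collision with $\E|X-L(Y)|^2=o(n)$ for some deterministic affine maps $L$. Then there is a deterministic $o(1)$-symmetry $\Pi$ with $\E\dist(X,\Pi Y)=o(n)$.
\end{lemma}

No bound on the norm of $L$ is assumed.

\begin{proof}
Take $\xi,\xi'$ as in \eqref{eq:regularize}. In the space of square integrable random variables, let $P$, $P'$ and $P_Y$ be the orthogonal projections onto the spans of $\{\xi(a)\}$, $\{\xi'(a)\}$ and $\{1\}\cup\{Y(a)\}$. The first two families are orthonormal. For each of them, the squared distances to the range of $P_Y$ have sum $o(n)$. Since $P_Y$ has rank at most $n+1$, both $\|P-P_Y\|_\HS^2$ and $\|P'-P_Y\|_\HS^2$ are $o(n)$. Hence so is $\|P-P'\|_\HS^2$. This means that the matrix $M=\E\,\xi\xi'^T$, which has norm at most $1$, satisfies $\E|\xi-M\xi'|^2=o(n)$.

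We now use a weak form of the Friedgut--Kalai--Naor theorem \cite{FKN}. Let $Z_a=(M\xi')(a)$, and put $\ep_a=\E(Z_a-\xi(a))^2=1-\sum_bM_{ab}^2$. All moments of $Z_a$ are bounded by Khintchine's inequality. Since $\xi(a)^2=1$, the Cauchy--Schwarz inequality gives
$$2\Big((1-\ep_a)^2-\sum_bM_{ab}^4\Big)=\operatorname{Var}(Z_a^2)\le\E(Z_a^2-1)^2\le C\sqrt{\ep_a}.$$
Thus all but $o(n)$ rows of $M$ contain an entry of absolute value $1-o(1)$. These entries lie in distinct columns, because $\|M\|\le1$. So there is a signed permutation $\Pi$ with $\E\dist(\xi,\Pi\xi')=o(n)$, and hence $\E\dist(X,\Pi Y)=o(n)$.

By (C2), $f=\Phi(\Pi\xi')-\Phi(\xi')$ is $o(\sqrt n)$. As $f$ has degree two, hypercontractivity gives $\E|f|^4\le81(\E|f|^2)^2$. The Paley--Zygmund inequality then shows that $\E|f|^2=o(n)$.
\end{proof}

\subsection{Step 5: A short list gives an affine relation}
Suppose that (b) fails. Then along a subsequence, for some $\eta>0$, the vectors $X,Y$ are not $2\eta$-equivalent with probability at least $\eta$. Conditioning on this event keeps them nearly uniform, so we may assume that it always occurs. Construct $\xi,\xi'$ and the walk as in Step 1. With probability $1-o(1)$, the vectors $\xi,\xi'$ are not $\eta$-equivalent and $|\Phi(\xi)-\Phi(\xi')|\le\ep_n\sqrt n$, for a suitable sequence $\ep_n\to0$.

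Fix $\gamma>0$ and an integer $q\ge16K^3/\gamma$. Choose $\kappa<1/4$ so small that there are at most $e^{\gamma n/(4q)}$ vectors in $\{0,\pm2\}^n$ with at most $2\kappa n$ nonzero entries. Choose $k>1/\kappa$ and $i$ as in Lemma \ref{lm:list}, and put $z=x_{i-1}$.

Let $(X_j,Y_j)$, $1\le j\le2q$, be conditionally independent copies of $(x_{i-1}',x_i)$ given $\CF_{i-1}$. Call the $j$th copy \emph{good} if $X_j$ and $Y_j$ are not $\eta$-equivalent and
$$|\Phi(X_j)-\Phi(Y_j)|\le\ep_n\sqrt n,\qquad\dist(X_j,z)\le\kappa n,\qquad\dist(Y_j,\CN_i)\le\kappa n.$$
A copy is good with probability at least $1/4$. Let $\CE$ be the event that all copies are good and all $Y_j$ are within distance $\kappa n$ of the same point of $\CN_i$. By Jensen's inequality,
$$\P(\CE)\ge4^{-2q}\big(\max|\CN_i|\big)^{1-2q}=e^{-o(n)}.$$

Put $u_j=X_{2j}-X_{2j-1}$ for $1\le j\le q$. Without conditioning, the $qn$ entries of these vectors are independent, identically distributed and symmetric, with variance $\sigma^2=2(1-\lambda^2)$. Let $A$ be the matrix obtained by stacking the $q$ matrices $J_{u_j}/(\sigma\sqrt q)$, so that $\E A^TA=\Gamma$. Comparing the expectations of monomials of degree four, we have
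$$\E\|J_{u_1}^TJ_{u_1}\|_\HS^2=\sigma^4\,\E\|J_\xi^TJ_\xi\|_\HS^2+O\Big(\sum_a\|B_a^TB_a\|_\HS^2\Big).$$
The last sum is at most $\max_a\|B_a\|^2\tr\Gamma=o(n)$. Hence $\E\|A^TA-\Gamma\|_\HS^2\le Kn/q+o(n)$. Since $\Gamma\succeq K^{-1}I$, the expected number of eigenvalues of $A^TA$ below $1/(2K)$ is at most $\gamma n/4+o(n)$.

By (F1), conditioning on $\CE$ amounts to changing $o(n)$ entries of the $u_j$ on average. By \eqref{eq:identities}, this changes $A$ by a matrix whose expected squared Hilbert--Schmidt norm is $o(n)$. Weyl's and Markov's inequalities now show that, with conditional probability at least $1/2$,
\begin{equation}\label{eq:rank}
A^TA\text{ has at most }\gamma n\text{ eigenvalues below }1/(8K).
\end{equation}

On $\CE$, the list of differences $X_j-z$ and $Y_j-Y_1$ takes at most $e^{\gamma n}$ values. So there is an event $\CE'\subset\CE$ of probability at least $e^{-2\gamma n}$ on which this list, and hence $A$, is constant and \eqref{eq:rank} holds. By \eqref{eq:taylor}, on $\CE'$ we have
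\begin{align*}
\Phi(X_{2j})-\Phi(X_{2j-1})&=J_{u_j}X_1+\text{constant},\\
\Phi(Y_{2j})-\Phi(Y_{2j-1})&=J_{Y_{2j}-Y_{2j-1}}Y_1+\text{constant}.
\end{align*}
The left sides differ by at most $2\ep_n\sqrt n$. Thus $AX_1$ equals a fixed affine function of $Y_1$, up to an error $O_k(\ep_n\sqrt n)$. By \eqref{eq:rank}, there are a fixed orthogonal projection $P$ of corank at most $\gamma n$ and a fixed affine map $L$ such that, for large $n$,
$$|PX_1-L(Y_1)|^2\le\gamma n\quad\text{on }\CE'.$$

Given $\CE'$, both $X_1$ and $Y_1$ have entropy at least $n\log2-2\gamma n$. Now let $\gamma\to0$ slowly along a subsequence. The conditioned pairs $(X_1,Y_1)$ form a collision. By (F1), $X_1$ is close to a uniform vector, so $\E|(I-P)X_1|^2=o(n)$. Lemma \ref{lm:affine} shows that $X_1$ and $Y_1$ are $\eta$-equivalent with probability $1-o(1)$. This is impossible, since the first copy is good on $\CE'$. Theorem \ref{thm:coupling} is proved.

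\section{Proof of Corollary \ref{cor:gram}}\label{sec:gram}

Let $\Phi(x)=(X_\ell^TX_\ell/(2\sqrt{m_\ell}))_\ell$ and $m_*=\min_\ell m_\ell$. Then
$$J_xv=\Big(\frac{X_\ell^TV_\ell+V_\ell^TX_\ell}{2\sqrt{m_\ell}}\Big)_\ell,\qquad\|J_x\|\le\max_\ell\frac{\|X_\ell\|}{\sqrt{m_\ell}}.$$
In particular $\|B_a\|\le m_*^{-1/2}$. Since $\xi$ has identity covariance in every orthonormal basis, $\Gamma$ acts on the $\ell$th summand as $\frac12(1+1/m_\ell)$.

For unit vectors $u,v$, the variable $u^TX_\ell v$ is a Rademacher sum of variance $1$. Hoeffding's inequality and the usual net argument give
$$\P\big(\|X_\ell\|>C(\sqrt{d_\ell}+\sqrt{m_\ell}+s)\big)\le2e^{-s^2}.$$
So $\P(\|J_\xi\|>C(\sqrt\Lambda+1+s))\le2ne^{-m_*s^2}$. It follows that $\Phi$ is $(K,\sqrt c)$-admissible, with $K$ depending only on $\Lambda$. By Theorem \ref{thm:main}, it remains to show that an $\eta'$-symmetry $\Pi$ is close to $\CO$ when $\eta'$ is small.

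Let $w$ run over orthonormal bases of the symmetric $m_\ell\times m_\ell$ matrices, for all $\ell$. Let $Q_w$ act on the $\ell$th summand as right multiplication by $w/\sqrt{m_\ell}$, and as $0$ on the others. Then $\ip w{B(x,v)}=\ip x{Q_wv}$. Adding the diagonal terms to the sum in \eqref{eq:identities}, we get
$$\sum_w\|Q_w\Pi-\Pi Q_w\|_\HS^2\le2\eta'n+4n/m_*.$$

The left side equals $\ip\Pi{\mathcal L\Pi}$, where $\mathcal LZ=\sum_w[Q_w,[Q_w,Z]]$. On maps between two different summands, $\mathcal L$ is a scalar which is at least $1$. On maps from the $\ell$th summand to itself, $\mathcal L$ acts only on the $m_\ell\times m_\ell$ tensor factor. Since $\sum_wwMw=\frac12(M^T+\tr(M)I)$, it acts there by
$$M\mapsto\frac{(m_\ell+1)M-M^T-\tr(M)I}{m_\ell}.$$
The eigenvalues are $0$ on scalars, $1$ on traceless symmetric matrices, and $1+2/m_\ell$ on skew matrices.

Thus there is a blockwise left multiplication $Z$ with $\|\Pi-Z\|_\HS^2\le2\eta'n+4n/m_*$. The orthogonal factor $U$ in the polar decomposition of $Z$ can be taken in $\CO$, and it is a nearest orthogonal matrix to $Z$. Hence $\|\Pi-U\|_\HS\le2\|\Pi-Z\|_\HS$. Taking $\eta'=\eta/16$ and $c$ small proves the corollary.

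\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}

\subsection{Approximate symmetries are close to isometries}

\begin{lemma}\label{lm:iso}
In Setting B, every $o(1)$-symmetry agrees on all but $o(n)$ basis vectors with $\pi$ or with $-\pi$, for some isometry $\pi$.
\end{lemma}

\begin{proof}
We ignore sets of $o(n)$ elements and of $o(n^2)$ pairs, which we call negligible. After passing to subsequences, every set below is either negligible or has density bounded away from $0$. A \emph{typical} element or pair is one chosen outside the relevant negligible sets.

Say that $b$ \emph{inverts} $a$ if $b^{-1}ab=a^{-1}$. We use the following classical fact. If $b$ inverts more than $3/4$ of the elements of a subgroup, then the subgroup is abelian and $b$ inverts all of it. Indeed, for each inverted $a$, more than half of the elements $a'$ have both $a'$ and $aa'$ inverted, and these commute with $a$.

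We have $B(e_a,e_b)=(a^{-1}b+b^{-1}a)/(2\sqrt n)$. A pair contributes at least $1/n$ to the sum in \eqref{eq:identities} if its two signs differ, or if the underlying permutation $\phi$ violates \eqref{eq:iso} on it. So almost all signs agree, and $\phi$ satisfies \eqref{eq:iso} for almost all pairs.

We may replace $\phi$ by $\phi_u(a)=\phi(u)^{-1}\phi(ua)$ for a typical $u$. Then almost every element belongs to
$$F=\{a:\phi(a)=a\}\quad\text{or}\quad N=\{a:\phi(a)=a^{-1}\ne a\}.$$
If $N$ is negligible we are done, so assume that it is not. On $F\cup N$, condition \eqref{eq:iso} says exactly that
\begin{enumerate}
\item[(1)] for $(a,b)\in F\times N$, the element $b$ inverts $a$;
\item[(2)] for $(b,b')\in N\times N$, either $bb'=b'b$ or $b^2=b'^2$.
\end{enumerate}
Both statements hold for almost all pairs.

We first reduce to the case where almost all pairs in $F$ commute. Otherwise, take a typical non-commuting pair $a,a'\in F$. Almost every $b\in N$ inverts $a$ and $a'$, and hence does not invert $aa'$. So $aa'\in N$, and $aa'$ inverts $a$ by (1). Thus $a'$ inverts $a$, which forces $a\ne a^{-1}$.

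Let $Z$ be the centralizer of $\{a,a'\}$. For a typical $u\in N$, almost all of $N$ lies in $uZ$, so $Z$ is not negligible. No element of $Z$ inverts $a$, so almost all of $Z$ lies in $F$ and is inverted by $u$. Therefore $Z$ is abelian. If $ug\in F$, then $\phi_u(g)=u^2g\ne g$. So almost all fixed points of $\phi_u$ lie in $u^{-1}N$, and hence in $Z$. Replacing $\phi$ by $\phi_u$ completes the reduction.

\emph{Case 1: the set of $a\in F$ with $a^2\ne1$ is not negligible.} Let $Z$ be the centralizer of a typical such $a$. Almost all of $F$ lies in $Z$. By (1), almost all of $N$ lies in a single coset $bZ\ne Z$, with $b\in N$ typical. So $Z$ has index two, and $b$ inverts almost all of $Z$. Hence $Z$ is abelian, and all elements outside $Z$ invert $Z$ and have the same square. By (1) and (2), the map that is the identity on $Z$ and inversion outside $Z$ is an isometry. It agrees with $\phi$ almost everywhere.

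\emph{Case 2: almost all $a\in F$ have $a^2=1$.} Then $\phi$ agrees almost everywhere with inversion, and almost all pairs in $G$ commute or have equal squares. It suffices to show that all pairs do, for then inversion is an isometry. We may assume that $G$ is not abelian.

Let $Z$ be the centralizer of a typical non-central $a$. Almost every $b\notin Z$ has $(ab)^2=a^2=b^2$, and so inverts $a$. Hence $Z$ has index two. Fix such a $b$. For almost all $g\in Z$ we have $(gb)^2=a^2=b^2$, so $b$ inverts $g$. As before, $Z$ is abelian, and all elements outside $Z$ invert $Z$ and have square $b^2$. In particular $b^4=1$. Comparing with elements outside $Z$, we see that almost all $g\in Z$ have $g^2\in\{1,b^2\}$. These $g$ form a subgroup, so they exhaust $Z$. Those with $g^2=1$ are central, and the claim follows.
\end{proof}

\subsection{Local uniqueness}

For an element $v$ of the group algebra, let $\rank v$ be the rank of left multiplication by $v$. Let $\mathcal S_M$ be the set of $v\in\{0,\pm1\}^G$ with at most $M$ nonzero entries and with $\rank v\le M$. The next bound is in the spirit of the count of Fourier-sparse Boolean functions by Haviv--Regev \cite{HR}.

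\begin{lemma}\label{lm:count}
If $\alpha=M/n$ is less than a small absolute constant, then
$$\log|\mathcal S_M|\le CM\sqrt\alpha\log(1/\alpha)+C\log^2n.$$
\end{lemma}

\begin{proof}
Let $v_0\in\mathcal S_M$ and $1\le s\le M$. Put $N=\lceil72\sqrt{2\alpha}\,s\rceil$. Suppose that $v\in\mathcal S_M$ and $|v-v_0|^2\le s$. The entries of $v-v_0$ are integers, so their absolute values have sum at most $s$. Hence $(v-v_0)/s$ is the mean of a random element $z$ of $\{0\}\cup\{\pm g:g\in G\}$. For independent copies $z_1,\dots,z_N$ of $z$,
$$\E\Big\|v-v_0-\frac sN\sum_jz_j\Big\|_4^4\le\frac{s^4}{N^4}\cdot3N^2\cdot16,$$
because only terms in which no index occurs exactly once contribute. Label $v$ by a multiset $\{z_j\}$ for which the norm is at most $3s/\sqrt N$. There are at most $\binom{2n+N}N\le(3en/N)^N$ labels.

If $v$ and $v'$ have the same label, then $\rank(v-v')\le2\alpha n$ and H\"older's inequality gives
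$$|v-v'|^2\le\sqrt{2\alpha}\,\|v-v'\|_4^2\le36\sqrt{2\alpha}\,s^2/N\le s/2.$$
Start with $v_0=0$ and $s=M$, and iterate within each class until $s<1$. The classes are then single points. Summing $N\log(3en/N)$ over $s=M,M/2,\dots$ gives the stated bound.
\end{proof}

\begin{lemma}\label{lm:local}
There are absolute constants $\eta_0,c,C>0$ such that, with probability at least $1-Ce^{-c\sqrt n}$, no $y\in\Omega$ has $\Phi_G(y)=\Phi_G(\xi)$ and $0<\dist(y,\xi)\le\eta_0n$.
\end{lemma}

\begin{proof}
Write $y=\xi-2v$. Fix a nonzero $v\in\{0,\pm1\}^G$ with $s\le\eta_0n$ nonzero entries and rank $r$, and put $M=\max(s,r)$. We have
$$s=|v|^2\le\frac rn\|v\|_\infty^2\le\frac rns^2,$$
which is the uncertainty principle of \cite{Mes}. So $M\ge\sqrt n$.

The event $\xi-2v\in\Omega$ has probability $2^{-s}$. By \eqref{eq:taylor}, the equation $\Phi_G(\xi-2v)=\Phi_G(\xi)$ confines $\xi$ to an affine subspace of codimension $\rank J_v$. By Odlyzko's observation \cite{Odl}, this has probability at most $2^{-\rank J_v}$.

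Let $p$ be the support projection of $v^*v$, so that $|p|^2=\tau(p)=r/n$. By \eqref{eq:JG}, the matrices $J_v^T$ and $J_p^T$ have the same kernel, and $\|J_p\|^2\le1/n$. By \eqref{eq:identities} and \eqref{eq:GammaG}, $\|J_p\|_\HS^2\ge r/(4n)$. Hence $\rank J_v\ge r/4$. Altogether, $v$ gives a solution with probability at most $2^{-M/4}$.

By Lemma \ref{lm:count}, there is $\alpha_0>0$ such that $|\mathcal S_M|\le2^{M/8}$ whenever $\sqrt n\le M\le\alpha_0n$ and $n$ is large. The vectors $v$ with $M\le\alpha_0n$ therefore contribute $O(2^{-\sqrt n/8})$. Choose $\eta_0$ so that there are at most $2^{\alpha_0n/8}$ vectors $v$ in all. Then the remaining ones contribute at most $2^{-\alpha_0n/8}$.
\end{proof}

\subsection{Conclusion}
By Theorem \ref{thm:main:G} and Lemma \ref{lm:iso}, for every $\eta>0$ there is $c>0$ with the following property. For $n\ge1/c$, with probability at least $1-e^{-cn}$, every $y\in\Omega$ with $|\Phi_G(y)-\Phi_G(\xi)|^2\le cn$ is within Hamming distance $\eta n$ of $\pm\pi\xi$ for some isometry $\pi$.

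Let $\xi=2\one_A-1$ and $y=2\one_{A'}-1$. For (a), take $\eta=\eta_0$. If $r_{A'}=r_A$, then $\Phi_G(y)=\Phi_G(\xi)$ by \eqref{eq:sets}. The vector $\pm\pi^{-1}y$ has the same value of $\Phi_G$ and is within distance $\eta_0n$ of $\xi$. So it equals $\xi$ outside the exceptional event of Lemma \ref{lm:local}. Since $|A'|=|A|$, the minus sign can occur only if $|A|=n/2$.

For (b), we may assume that $|A|\ge n/3$, as this fails with exponentially small probability. Suppose that $\sum_g(r_{A'}(g)-r_A(g))^2\le c'n^2$. Since $\sum_gr_A(g)=|A|^2$, the Cauchy--Schwarz inequality gives $\big||A'|-|A|\big|\le3\sqrt{c'n}$. By \eqref{eq:sets}, $|\Phi_G(y)-\Phi_G(\xi)|^2\le80c'n$. Taking $c'$ small completes the proof of Theorem \ref{thm:groups}.

We end with the example announced in Remark \ref{rem:sharp}. Let $G=\Z/n\Z$ with $n=s^2$ and $s$ even, and let $Z$ be the subgroup of order $s$. With probability at least $\exp(-Cs\log s)$, the vector $\xi$ equals $1$ on $Z$ and has sum $0$ on every other coset. In this case $\xi=\one_Z+u$, where $\one_Z\cdot u=0$ in the group algebra. The sign vector $y=\one_Z-u$ has the same autocorrelation and the same sum as $\xi$, so the two sets are homometric. Clearly $y\ne\pm\xi$. Each of the $2n-1$ nontrivial isometries $\pi$ has at most $n/2+1$ cycles, so $y=\pm\pi\xi$ holds for at most $2^{n/2+2}$ values of $\xi$. These form a negligible part of the event.

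\end{document}
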